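\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\title[Completeness of the noncommutative ADHM construction]{Completeness of the ADHM Construction \\[6pt] on the Noncommutative Four-Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
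\newcommand{\n}{\nabla}
\newcommand{\D}{\mathrm{d}}
\newcommand{\p}{\partial}
\newcommand{\sfa}{\mathsf{a}}
\newcommand{\sfb}{\mathsf{b}}
\newcommand{\sfm}{\mathsf{m}}
\newcommand{\sfM}{\mathsf{M}}
\newcommand{\Pp}{\mathsf{P}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\fr}{\mathrm{fr}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\subjclass[2020]{Primary 58B34; Secondary 14D21, 46L08, 81T13}

\begin{abstract}
We prove that, for every real $\theta$, every instanton on the Connes--Landi sphere $S^4_\theta$ comes from a solution of the $\theta$-deformed ADHM equations, unique up to isomorphism. This holds in every rank and charge, and for families parameterised by an arbitrary unital $C^*$-algebra. For $\theta\notin\ZZ$ we deduce that the moduli space of framed instantons of rank $n\geq1$ and charge $k\geq1$ is a non-empty, connected, smooth complex variety of dimension $2nk$. In particular there are $\U(1)$ instantons of every positive charge; for irrational $\theta$ they are parameterised by the Ruijsenaars--Schneider phase space. We also compute the moduli space of $\U(2)$ instantons of charge one, which acquires a boundary when $\theta\notin\ZZ$.
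\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In this article we show that the ADHM method accounts for all instantons on the noncommutative four-sphere $S^4_\theta$ of \cite{cl}, and for all families of such instantons with $C^*$-algebraic parameters.

The classical theorem of \cite{adhm} has two halves. The first turns a solution of certain quadratic matrix equations into an anti-self-dual connection on $S^4$. The second, known as completeness, says that every anti-self-dual connection is obtained in this way from essentially one solution. It is the second half which identifies the moduli space of instantons with a space of matrices.

For $S^4_\theta$ the first half is well developed. After the study of charge one in \cite{lvs1,lvs2,lprs}, Brain and Landi \cite{bl1} used monads to construct families of rank two instantons of arbitrary charge, parameterised by noncommutative spaces. They showed in \cite{bl2} how to pass to commuting parameters, and a $C^*$-algebraic version was given in \cite{brain}. Brain and van Suijlekom \cite{bvs} derived deformed ADHM equations, expressly without claiming that these yield all instantons. Cirio, Landi and Szabo \cite{cls} showed that stable solutions of the complex equation classify framed sheaves on a noncommutative projective plane, and built from them instantons on a different noncommutative sphere. On the analytic side, Brain, Landi and van Suijlekom \cite{blvs} obtained the dimension $8k-3$ of the rank two moduli space from an index computation. To our knowledge, completeness has remained open. (For the rather different Moyal deformation we refer to \cite{ns,kko}.)

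Our main result is Theorem~\ref{thm main}. Put $\lambda=\exp(2\pi\mathrm{i}\theta)$ and let $\cC$ be any unital $C^*$-algebra. The theorem says that families of instantons on $S^4_\theta$ parameterised by $\cC$ correspond exactly to regular solutions of
$$
B_1B_2-\bar\lambda B_2B_1+IJ=0,\qquad [B_1,B_1^*]+[B_2,B_2^*]+II^*-J^*J=0
$$
in maps between finitely generated projective $\cC$-modules, and that gauge equivalences correspond exactly to unitary isomorphisms of solutions. No invariance under the torus action and no algebraicity is assumed of the connections. Taking $\cC=\C$ gives the global structure of the moduli spaces, which differs from the classical one for every $\theta\notin\ZZ$.

The strategy is as follows. By the description of $S^4_\theta$ in \cite{cdv}, a family of instantons is an equivariant instanton on the ordinary sphere whose fibres are modules over a $C^*$-algebra. These fibres are infinite-dimensional, so the classical theorem does not apply. We therefore prove an ADHM theorem with coefficients in an arbitrary unital $C^*$-algebra, by an argument which never counts dimensions, and then take torus invariants. Several ingredients come from the classical theory. The use of harmonic spinors, and the identity \eqref{eqn osborn} for their density, are taken from the work of Osborn and of Corrigan and Goddard \cite{osb,cg}. The middle term of the monad is described by a linear differential equation, as in \cite{wit,osb}; this is the space-time form of its cohomological description in \cite{at}. The elliptic theory is that of Mishchenko and Fomenko \cite{mf}.

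Here is the plan of the paper. Sect.~\ref{sect sphere} fixes our conventions for $S^4_\theta$ and for families of instantons. Sect.~\ref{sect coeff} proves the ADHM theorem with $C^*$-algebra coefficients, and Sect.~\ref{sect complete} deduces completeness on $S^4_\theta$. In Sect.~\ref{sect moduli} we describe the moduli spaces and work out the cases of rank one and of charge one.

\section{Instantons on the Noncommutative Four-Sphere}\label{sect sphere}

We begin with the objects to be classified. Throughout, a \emph{finite module} over a unital $C^*$-algebra means a finitely generated projective right Hilbert module. A Hilbert module is finite as soon as it is algebraically finitely generated, or as soon as its identity map is compact \cite[Ch.~15]{wo}. It then has a finite frame $(v_r)$, so that $v=\sum_r v_r\la v_r,v\ra$ for all $v$. Hence module maps defined on a finite module are adjointable, and a family of them which is smooth on each vector is smooth in norm.

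\subsection{The sphere and its differential forms}

We write $S^4=\C^2\cup\{\infty\}$, with the unit round metric and the complex orientation. The torus $\TT^2$ acts on points $x=(z_1,z_2)$ by $t\cdot x=(t_1z_1,t_2z_2)$. Let $A_\theta$ be the universal $C^*$-algebra generated by unitaries with $u_1u_2=\lambda u_2u_1$, equipped with the action $\gamma_t(u_l)=t_lu_l$.

For a unital $C^*$-algebra $\cC$, on which $\TT^2$ acts trivially, let $\Omega_\cC$ be the algebra of smooth forms $\omega$ on $S^4$ with values in $\cC\otimes A_\theta$ which are \emph{equivariant}:
$$
t^*\omega=\gamma_t(\omega)\qquad\text{for all } t\in\TT^2 .
$$
The exterior derivative and the Hodge operator of $S^4$ act on $\Omega_\cC$. We put $\A_\cC:=\Omega^0_\cC$. For $\cC=\C$ this is the description in \cite{cdv} of $C^\infty(S^4_\theta)$, its differential calculus and its Hodge operator $*_\theta$. In general $\Omega_\cC$ contains $\cC\otimes\Omega(S^4_\theta)$, on which the two operators are $\mathrm{id}\otimes\D$ and $\mathrm{id}\otimes *_\theta$, as in \cite{bl1}.

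The equivariant functions $\zeta_l:=z_lu_l$ on $\C^2$ are the stereographic coordinates of $S^4_\theta$. They are normal and obey
$$
\zeta_1\zeta_2=\lambda\zeta_2\zeta_1,\qquad \zeta_2^*\zeta_1=\lambda\zeta_1\zeta_2^* .
$$
The usual generators of the sphere algebra are $2\zeta_l/(1+|x|^2)$ and $(1-|x|^2)/(1+|x|^2)$. Changing the sign of the last one reverses the orientation, so our results apply equally to self-dual connections.

\subsection{Families of instantons}

\begin{defn}\label{defn family}
A \emph{family of instantons on $S^4_\theta$ parameterised by $\cC$} is a module $\E=p\A_\cC^N$, where $p=p^*=p^2\in\M_N(\A_\cC)$, together with a Hermitian connection
$$
\n=p\circ\D+\omega,\qquad \omega=-\omega^*\in p\M_N(\Omega^1_\cC)p,
$$
whose curvature $F=\n^2$ satisfies $*F=-F$. A \emph{gauge equivalence} between two families is a unitary module isomorphism intertwining the connections. When $\cC=\C$ we speak simply of an \emph{instanton on $S^4_\theta$}.
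\end{defn}

A family with a purely algebraic parameter algebra, such as those of \cite{bl1}, falls under this definition once its parameters are represented in a $C^*$-algebra.

Now let $\B$ be any unital $C^*$-algebra. Replacing $\Omega_\cC$ in Definition~\ref{defn family} by the algebra of all smooth $\B$-valued forms on $S^4$, we obtain the notion of a \emph{$\B$-instanton}. This is a bundle $E$ of finite modules $E_x=p(x)\B^N$ with an anti-self-dual Hermitian connection. A gauge equivalence is a parallel unitary bundle map, so it is determined by its value at one point. A family parameterised by $\cC$ is thus a $\cC\otimes A_\theta$-instanton for which $p$ and $\omega$ are equivariant, and gauge equivalences of families are the equivariant ones.

\section{The ADHM Theorem with Coefficients in a $C^*$-Algebra}\label{sect coeff}

In this section $\B$ is an arbitrary unital $C^*$-algebra and the torus plays no role. After some preparation we construct $\B$-instantons from linear data, and then invert the construction.

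\subsection{Harmonic spinors}

We identify a point of $\RR^4=\C^2$ with the quaternion
$$
x=\sum\nolimits_\mu x_\mu e_\mu=\begin{pmatrix}z_1&-\bar z_2\\ z_2&\bar z_1\end{pmatrix}.
$$
The entries of $\D x\wedge\D x^*$ span the anti-self-dual two-forms, and those of $\D x^*\wedge\D x$ span the self-dual ones. With $\tr$ the trace of $2\times2$ matrices, one has
\begin{equation}\label{eqn clifford}
e_\mu^*e_\nu+e_\nu^*e_\mu=2\delta_{\mu\nu},\qquad
\sum\nolimits_\mu e_\mu^*e_\nu e_\mu^*=-2e_\nu^*,\qquad
\sum\nolimits_\mu e_\mu^*Me_\mu=2\tr M .
\end{equation}
Near $\infty$ we use the oriented conformal chart $y=x^{-1}$. The round metric is $\kappa^2|\D x|^2$, where
$$
\kappa=2/(1+|x|^2)=2|y|^2/(1+|y|^2).
$$

We need the following facts from \cite{mf} ({\em cf}. also \cite{st,sch}). The smooth sections of a bundle of finite $\B$-modules over a closed manifold have Sobolev completions $H^s$. These are Hilbert $\B$-modules, with $H^0=L^2$, and their intersection is the space of smooth sections. A $\B$-linear elliptic differential operator $T$ of order $m$ defines adjointable maps $H^{s+m}\to H^s$. It has a pseudodifferential parametrix $Q$ of order $-m$, with $1-QT$ and $1-TQ$ smoothing and hence compact in the sense of Hilbert modules. In particular, a weak solution of $T\chi=g$ is smooth on any open set where $g$ is smooth. We write $T^\dagger$ for the formal adjoint.

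\begin{lem}\label{lem elliptic}
Suppose that $T$ is elliptic of order $m$ and bounded below on smooth sections in the $L^2$ norm. Then $L^2=T(H^m)\oplus\ker T^\dagger$, and $\ker T^\dagger$ is a finite module of smooth sections.
\end{lem}

\proof The parametrix gives $\|\chi\|_{H^m}\leq C(\|T\chi\|+\|\chi\|)\leq C'\|T\chi\|$. So $T:H^m\to L^2$ has closed range, which is therefore orthogonally complemented \cite[Thm.~3.2]{lance}. The complement consists of the weak solutions of $T^\dagger\chi=0$, and these are smooth. The projection $\Pi$ onto it equals $\Pi(1-TQ)$, so it is compact. \endproof

Let $(E,\n)$ be a $\B$-instanton. For an $E$-valued one-form $c=\sum c_\mu\D x_\mu$ we write $\dv c=\sum\n_\mu c_\mu$ for the Euclidean divergence and $\D_\n^+c$ for the self-dual part of $\D_\n c$. By Lemma~\ref{lem elliptic}, the conformal Laplacian $L=\n^\dagger\n+2$ of the round sphere is a bijection $H^2\to L^2$. Its conformal covariance reads
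\begin{equation}\label{eqn laplace}
-\dv\n(\kappa\chi)=\kappa^3L\chi\qquad\text{on }\RR^4 .
\end{equation}

By a spinor we mean a row $\psi=(\psi_1,\psi_2)$ of sections of $E$ over $\RR^4$. We put
$$
D\psi:=\sum\nolimits_\mu(\n_\mu\psi)e_\mu,\qquad \psi':=-|x|^2\psi x .
$$
On the overlap of the two charts, $D\psi=0$ if and only if $\psi'$ satisfies the same equation in the coordinate $y$; this is the conformal covariance of the Dirac equation. The module of \emph{harmonic spinors} is
$$
\cV_E:=\{\psi~|~D\psi=0\text{ and }\psi'\text{ extends smoothly over }y=0\}.
$$
Its elements are $O(|x|^{-3})$. The map $\psi\mapsto\kappa^{-3/2}\psi$ identifies $\cV_E$ with the kernel of the corresponding chiral Dirac operator $D_S$ of the round sphere. In the Lichnerowicz formula for $D_SD_S^\dagger$ the curvature of $E$ enters through $\sum F_{\mu\nu}e_\nu^*e_\mu$, which is zero by anti-self-duality. Thus $D_SD_S^\dagger=\n^\dagger\n+3$, and Lemma~\ref{lem elliptic} with $T=D_S^\dagger$ shows that $\cV_E$ is a finite module.

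We shall use on $\cV_E$ the Euclidean inner product
$$
\la\psi,\chi\ra:=\pi^{-2}\int_{\RR^4}\big(\la\psi_1,\chi_1\ra+\la\psi_2,\chi_2\ra\big)\,\D^4x .
$$
The round inner product has $\kappa\,\D^4x$ in place of $\pi^{-2}\D^4x$. The two are related by a positive operator, which is bounded because the elements of a frame are $O(|x|^{-3})$ and invertible because $\kappa\leq2$. So $\cV_E$ remains a finite module.

\begin{lem}\label{lem forms}
An $E$-valued one-form on an open subset of $\RR^4$ is uniquely of the form $c=\tr(M\D x)$, where $M$ is a $2\times2$ matrix of sections; explicitly, $M=\frac12\sum c_\nu e_\nu^*$. The rows of $M$ are killed by $D$ if and only if $\dv c=0$ and $\D^+_\n c=0$.
\end{lem}

\proof The first claim follows from $\tr(e_\nu^*e_\mu)=2\delta_{\mu\nu}$. For the second, we have
$$
2\sum\nolimits_\mu(\n_\mu M)e_\mu=\dv c+\sum\nolimits_{\mu<\nu}(\n_\mu c_\nu-\n_\nu c_\mu)e_\nu^*e_\mu .
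$$
The last sum is traceless. It is a non-zero multiple of the contraction of $\D_\n c$ with $\D x^*\wedge\D x$, so it vanishes exactly when $\D^+_\n c=0$. \endproof

\subsection{From linear data to instantons}

Let $\cV,\cW$ be finite $\B$-modules, with maps $\beta_1,\beta_2\in\End(\cV)$, $\imath:\cW\to\cV$ and $\jmath:\cV\to\cW$. Define $\Delta(x):\cV\otimes\C^2\to(\cV\otimes\C^2)\oplus\cW$ by
\begin{equation}\label{eqn Delta}
\Delta(x)=\sfa+\sfb x,\qquad
\sfa=\begin{pmatrix}-\beta_1&\beta_2^*\\-\beta_2&-\beta_1^*\\ \jmath&\imath^*\end{pmatrix},\qquad
\sfb=\begin{pmatrix}1&0\\0&1\\0&0\end{pmatrix}.
\end{equation}
The operator $\Delta^*\Delta$ is of the form $h\otimes1$ if and only if
\begin{equation}\label{eqn adhm}
[\beta_1,\beta_2]+\imath\jmath=0,\qquad[\beta_1,\beta_1^*]+[\beta_2,\beta_2^*]+\imath\imath^*-\jmath^*\jmath=0,
\end{equation}
and in that case
\begin{equation}\label{eqn h}
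h(x)=\sum\nolimits_l(z_l-\beta_l)^*(z_l-\beta_l)+\jmath^*\jmath=\sum\nolimits_l(z_l-\beta_l)(z_l-\beta_l)^*+\imath\imath^* .
\end{equation}

\begin{defn}
A \emph{datum over $\B$} is a solution $\sfm=(\cV,\cW,\beta_1,\beta_2,\imath,\jmath)$ of \eqref{eqn adhm}. It is \emph{regular} if $h(x)$ is invertible for all $x\in\RR^4$. An \emph{isomorphism} $\sfm_1\to\sfm_2$ is a pair of unitaries $g:\cV_1\to\cV_2$ and $g_\infty:\cW_1\to\cW_2$ intertwining the four maps.
\end{defn}

For a regular datum we put $f:=h^{-1}$ and $P:=1-\Delta f\Delta^*$.

\begin{prop}\label{prop direct}
The projection $P$ extends smoothly to $S^4$. Its range $E(\sfm)$, with the connection $P\circ\D$, is a $\B$-instanton whose fibre at $\infty$ is $\cW$.
\end{prop}

\proof The map $\Delta y=\sfb+\sfa y$ has the same range as $\Delta$. It is smooth at $y=0$, where it equals the isometry $\sfb$. This gives the extension and the fibre at $\infty$. Since $P\Delta=0$, we have
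\begin{equation}\label{eqn dP}
P\,\D P=-P\sfb f\,\D x\,\Delta^* .
\end{equation}
So the curvature is $P\,\D P\wedge\D P\,P=P\sfb f\,\D x\wedge\D x^*\,\sfb^*P$, which is anti-self-dual. \endproof

An isomorphism $(g,g_\infty)$ induces a gauge equivalence, by restriction of $g\oplus g\oplus g_\infty$. The rest of this section is devoted to the converse statements.

\begin{thm}\label{thm coeff}
Let $\B$ be a unital $C^*$-algebra.
\begin{enumerate}
\item[(i)] Every $\B$-instanton is gauge equivalent to $E(\sfm)$ for some regular datum $\sfm$ over $\B$.
\item[(ii)] Every gauge equivalence $E(\sfm_1)\to E(\sfm_2)$ is induced by a unique isomorphism $\sfm_1\to\sfm_2$.
\end{enumerate}
\end{thm}

\subsection{From instantons to linear data}\label{sect inverse}

Fix a $\B$-instanton $(E,\n)$ and put $\cV:=\cV_E$ and $\cW:=E_\infty$. Let $\Psi(x):\cV\otimes\C^2\to E_x$ be the evaluation map $\psi\otimes s\mapsto\psi(x)s$. The function $\rho:=\tr(\Psi^*\Psi)$ takes positive values in $\End(\cV)$ and is $O(|x|^{-6})$. By the choice of inner product, $\int\rho\,\D^4x=\pi^2$. We now define $f$ as its Newtonian potential,
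$$
f(x):=\pi^{-2}\int_{\RR^4}\frac{\rho(\tilde x)}{|x-\tilde x|^2}\,\D^4\tilde x .
$$
This function is smooth. Its values are positive and invertible, since the integral of $\rho$ over a large ball is close in norm to $\pi^2$. Moreover
\begin{equation}\label{eqn osborn}
\sum\nolimits_\mu\p_\mu^2f=-4\rho,
\end{equation}
and as $x\to\infty$ we have, in norm,
\begin{equation}\label{eqn decay}
|x|^2f(x)\to1,\qquad \p_\mu f=O(|x|^{-3}).
\end{equation}
Indeed, the region $|\tilde x-x|<|x|/2$ contributes $O(|x|^{-4})$ to $f$ and $O(|x|^{-5})$ to $\p_\mu f$, and dominated convergence applies outside it.

Consider functions of the form $\xi(x)=\xi_0+x^*\xi_1$, with $\xi_0,\xi_1\in\cV\otimes\C^2$. From $\D x=-x\,\D y\,x$ we get
\begin{equation}\label{eqn inversion}
\Psi\,\D x\,(\xi_0+x^*\xi_1)=\Psi'\,\D y\,(\xi_1+y^*\xi_0),\qquad \Psi':=-|x|^2\Psi x,
\end{equation}
so $\Psi\,\D x\,\xi$ is a smooth $E$-valued one-form on all of $S^4$. The middle term of the monad will be the module
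$$
\cK:=\{(\phi,\xi)~|~\phi\text{ is a smooth section of $E$ over $S^4$ and }\n\phi=-\Psi\,\D x\,\xi\}.
$$
The next two lemmas show that its elements are freely determined by $\xi_1$ and $\phi(\infty)$.

\begin{lem}\label{lem exist}
The map $\cK\to(\cV\otimes\C^2)\oplus\cW$ given by $(\phi,\xi)\mapsto(\xi_1,\phi(\infty))$ is surjective.
\end{lem}

\proof Fix $\xi_1$ and $w\in\cW$, and put $\eta:=\Psi\,\D x\,x^*\xi_1=\Psi'\,\D y\,\xi_1$. Lemma~\ref{lem forms} in the chart $y$ shows that $\D^+_\n\eta=0$.

By prescribing a two-jet at $\infty$, choose a smooth section $\phi_0$ with $\phi_0(\infty)=w$ such that $\vartheta:=\eta+\n\phi_0$ and the symmetric part of $\n\vartheta$ both vanish at $\infty$. Write $\vartheta=\sum\vartheta_\mu\D y_\mu$. Then $\sum\n_{\p/\p y_\mu}\vartheta_\mu=O(|y|)$ and $\sum y_\mu\vartheta_\mu=O(|y|^3)$. As $|\D x|^2=|y|^{-4}|\D y|^2$, the Euclidean divergence in the chart $x$ is
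$$
\dv\vartheta=|y|^8\sum\nolimits_\mu\n_{\p/\p y_\mu}\big(|y|^{-4}\vartheta_\mu\big)=O(|y|^5).
$$
Hence $\kappa^{-3}\dv\vartheta=O(|y|^{-1})$ belongs to $L^2$. Let $\chi\in H^2$ solve $L\chi=\kappa^{-3}\dv\vartheta$; it is smooth on $\RR^4$. Put
$$
\phi:=\phi_0+\kappa\chi,\qquad c:=-\eta-\n\phi=-\vartheta-\chi\,\D\kappa-\kappa\n\chi .
$$
On $\RR^4$ we have $\dv c=0$ by \eqref{eqn laplace}, and $\D^+_\n c=0$ because $F$ is anti-self-dual. So $c=\tr(M\D x)$, where the rows of $M$ are killed by $D$.

We claim that these rows lie in $\cV$. With $M'=-|x|^2Mx$ we have $c=\tr(y^*M'\D y)$, that is,
$$
M'=\tfrac12|y|^{-2}\,y\sum\nolimits_\nu c(\p/\p y_\nu)\,e_\nu^* .
$$
The quantities $|y|^{-1}\vartheta$, $|y|^{-1}\D\kappa$ and $|y|^{-1}\kappa$ are bounded near $y=0$, while $\chi$ and $\n\chi$ are in $L^2$. Thus $M'$ is in $L^2$ near $y=0$, and its rows solve the Dirac equation away from that point. Multiply a smooth test section by a standard cut-off function which is $0$ for $|y|<\varepsilon$ and $1$ for $|y|>2\varepsilon$. In dimension four the result converges in $H^1$ to the test section as $\varepsilon\to0$. So the equation holds weakly across $y=0$, and $M'$ is smooth there. This proves the claim.

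It follows that $c=\Psi\,\D x\,\xi_0$ for some $\xi_0\in\cV\otimes\C^2$. The resulting equation $\n\phi=-\Psi\,\D x\,(\xi_0+x^*\xi_1)$ holds on $\RR^4$, and hence in $L^2$ on $S^4$, because the cut-offs converge strongly to the identity of $L^2$. Its right-hand side is smooth, so $\n^\dagger\n\phi$ is smooth and therefore so is $\phi$.

Finally, $\kappa\chi=\phi-\phi_0$ is now known to be smooth; let $w_1$ be its value at $\infty$. The integral of $\la\chi,\chi\ra$ over $|y|>\varepsilon$ equals $C\log(1/\varepsilon)\la w_1,w_1\ra+O(1)$, with $C>0$. Since $\chi\in L^2$, we must have $w_1=0$. Thus $\phi(\infty)=w$. \endproof

\begin{lem}\label{lem conserve}
For all $(\phi,\xi)\in\cK$ and all $x\in\RR^4$ one has
$$
\la\phi(x),\phi(x)\ra+\la\xi(x),f(x)\xi(x)\ra=\la\phi(\infty),\phi(\infty)\ra+\la\xi_1,\xi_1\ra .
$$
\end{lem}

\proof We first establish an identity between $\cV\otimes\C^2$-valued functions:
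\begin{equation}\label{eqn key}
\Psi^*\phi=f\xi_1+\tfrac12\sum\nolimits_\nu(\p_\nu f)e_\nu\xi .
\end{equation}
Apply $\sum e_\mu^*\p_\mu$ to both sides. On the left, the Dirac equation and \eqref{eqn clifford} give
$$
\sum\nolimits_\mu e_\mu^*\Psi^*\n_\mu\phi=-\sum\nolimits_\mu e_\mu^*\Psi^*\Psi e_\mu\xi=-2\rho\xi .
$$
On the right, since $\p_\mu\xi=e_\mu^*\xi_1$, we obtain
$$
\sum\nolimits_\mu(\p_\mu f)e_\mu^*\xi_1+\tfrac12\sum\nolimits_\mu(\p_\mu^2f)\xi+\tfrac12\sum\nolimits_{\mu,\nu}(\p_\nu f)e_\mu^*e_\nu e_\mu^*\xi_1 .
$$
The first and last sums cancel by \eqref{eqn clifford}, and the middle one is $-2\rho\xi$ by \eqref{eqn osborn}. The difference of the two sides of \eqref{eqn key} is therefore a harmonic function on $\RR^4$. It tends to zero at infinity by \eqref{eqn decay}. Composing with continuous linear functionals and using the maximum principle, we see that it vanishes.

Using \eqref{eqn key} and the first relation in \eqref{eqn clifford}, we now compute
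\begin{align*}
\p_\mu\la\phi,\phi\ra&=-\la e_\mu\xi,\Psi^*\phi\ra-\la\Psi^*\phi,e_\mu\xi\ra\\
&=-\la\xi,fe_\mu^*\xi_1\ra-\la e_\mu^*\xi_1,f\xi\ra-\la\xi,(\p_\mu f)\xi\ra=-\p_\mu\la\xi,f\xi\ra .
\end{align*}
So the left-hand side in the statement is constant. Its limit at infinity is given by \eqref{eqn decay}. \endproof

Since $f$ is positive and invertible, the map of Lemma~\ref{lem exist} is also injective. We use it to identify $\cK$ with the finite module $(\cV\otimes\C^2)\oplus\cW$. For $v=(\phi,\xi)\in\cK$ we define
\begin{equation}\label{eqn recon}
\Phi(x)v:=\phi(x),\qquad \sfa^*v:=\xi_0,\qquad \sfb^*v:=\xi_1,\qquad \Delta(x):=\sfa+\sfb x .
\end{equation}
Then $\Phi$ is smooth on $S^4$, the map $\sfb$ is as in \eqref{eqn Delta}, and $\xi(x)=\Delta(x)^*v$. The following proves Theorem~\ref{thm coeff}(i).

\begin{prop}\label{prop inverse}
The map $\sfa$ has the form \eqref{eqn Delta} for a regular datum $\sfm(E)$, and $\Phi$ restricts to a gauge equivalence $E(\sfm(E))\to E$.
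\end{prop}

\proof By Lemma~\ref{lem conserve} and polarisation, the map
$$
R(x):=\begin{pmatrix}f(x)^{1/2}\Delta(x)^*\\ \Phi(x)\end{pmatrix}:\cK\to(\cV\otimes\C^2)\oplus E_x
$$
satisfies $R^*R=1$. So $1-RR^*$ is a norm-continuous family of projections on $\RR^4$, and its norm is either identically $0$ or identically $1$. Multiply the first component of $R(x)$ by the unitary $x/|x|$. By \eqref{eqn decay}, the result converges in norm to the identity of $\cK$ as $x\to\infty$. Hence $\|1-RR^*\|\to0$, and $R(x)$ is unitary for every $x$. Written out, this says that
$$
\Delta^*\Delta=f^{-1}\otimes1,\qquad\Phi\Delta=0,\qquad\Phi\Phi^*=1,\qquad\Phi^*\Phi=1-\Delta f\Delta^* .
$$

Write $\sfa=(a_{rs})$ as a $3\times2$ matrix. The part of the lower left entry of $\Delta^*\Delta$ which is linear in $x$ equals $z_1(a_{12}^*+a_{21})+z_2(a_{22}^*-a_{11})$. It must vanish, so $\sfa$ has the form \eqref{eqn Delta}. The first of the four relations then gives both \eqref{eqn adhm} and regularity. The last two, which extend to $\infty$ by continuity, show that $\Phi$ maps the range of $P$ unitarily onto $E$.

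Finally, $(\n\Phi)\Phi^*=-\Psi\,\D x\,\Delta^*\Phi^*=0$. So for any section $\phi$ of $E$ we have $\n\phi=\n(\Phi\Phi^*\phi)=\Phi\,\D(\Phi^*\phi)$, and $\Phi$ intertwines the connections. \endproof

\subsection{Uniqueness of the linear data}

We next check that the inverse construction returns the datum from which an instanton was built.

\begin{lem}\label{lem return}
Let $\sfm$ be a regular datum and $E=E(\sfm)$. Put $\Psi_0:=P\sfb f$ and, for $v\in\cV$, let $\epsilon(v)$ be the spinor $\Psi_0(v\otimes\,\cdot\,)$. Then $(\epsilon,1_\cW)$ is an isomorphism $\sfm\to\sfm(E)$.
\end{lem}

\proof From \eqref{eqn Delta} and \eqref{eqn h} we have $\sfb^*\Delta=\frac12\sum_\nu(\p_\nu h)e_\nu$ and $\sum\p_\mu^2h=8$. Together with \eqref{eqn dP}, the first of these gives
$$
\n_\mu\Psi_0=P\sfb\Big(\p_\mu f+\tfrac12\sum\nolimits_\nu(\p_\nu f)e_\mu e_\nu^*\Big).
$$
Hence $\sum(\n_\mu\Psi_0)e_\mu=0$, by the adjoint of the second relation in \eqref{eqn clifford}. Also $\Psi_0'=P\sfa\,|x|^2f$ is smooth at $\infty$, since $|x|^2f$ is the inverse of $(\sfb+\sfa y)^*(\sfb+\sfa y)$. Thus $\epsilon$ maps $\cV$ to $\cV_E$. Next,
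$$
\tr(\Psi_0^*\Psi_0)=2f^2-\tfrac12\sum\nolimits_\mu f(\p_\mu h)f(\p_\mu h)f=-\tfrac14\sum\nolimits_\mu\p_\mu^2f .
$$
The radial derivative of $f$ is $-2|x|^{-3}+O(|x|^{-4})$, so this expression has integral $\pi^2$. In other words, $\epsilon$ is an isometry.

Let us mark with a hat the objects attached to $E$ in Sect.~\ref{sect inverse}. By \eqref{eqn dP}, for each $v\in(\cV\otimes\C^2)\oplus\cW$ the pair $(Pv,(\epsilon\otimes1)\Delta^*v)$ belongs to $\hat\cK$. Under our identification it is the element $(\epsilon\oplus\epsilon\oplus1)v$. Therefore $\hat\sfa^*(\epsilon\oplus\epsilon\oplus1)=(\epsilon\oplus\epsilon)\sfa^*$, which means that
$$
\hat\beta_l\epsilon=\epsilon\beta_l,\qquad\hat\beta_l^*\epsilon=\epsilon\beta_l^*,\qquad\hat\imath=\epsilon\imath,\qquad\hat\jmath^*=\epsilon\jmath^* .
$$

It remains to see that $\epsilon$ is onto. By these relations, $\sfm(E)$ is the orthogonal sum of a copy of $\sfm$ and a regular datum whose two modules are $\ker\epsilon^*$ and $0$. The projection $P$ of the latter datum vanishes at $\infty$, hence everywhere, and so its map $\Psi_0$ is zero. By the first paragraph, applied to that datum, the zero map on $\ker\epsilon^*$ is an isometry. Thus $\ker\epsilon^*=0$. \endproof

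\proof[Proof of Theorem~\ref{thm coeff}(ii)] Let $U:E(\sfm_1)\to E(\sfm_2)$ be a gauge equivalence. The construction of Sect.~\ref{sect inverse} is natural, so the maps $\psi\mapsto U\psi$ and $U(\infty)$ form an isomorphism of the reconstructed data. By Lemma~\ref{lem return} we obtain an isomorphism $(g,U(\infty)):\sfm_1\to\sfm_2$. The gauge equivalence it induces agrees with $U$ at $\infty$, hence everywhere. Conversely, if $(g,g_\infty)$ induces $U$, then $g_\infty=U(\infty)$ and $\epsilon_2(gv)=U\epsilon_1(v)$ for all $v$, and this determines $g$. \endproof

\section{Completeness of the Noncommutative ADHM Construction}\label{sect complete}

We return to $S^4_\theta$. In this section $\cC$ is a unital $C^*$-algebra and $\B=\cC\otimes A_\theta$. For a finite $\cC$-module $V$ we write $V\otimes A_\theta$ for the finite $\B$-module $V\otimes_\cC\B$; the algebra $A_\theta$ acts on it by left multiplication in the second factor.

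\subsection{The deformed ADHM equations}

Up to conventions, the equations below are those of \cite{bvs}, here allowed to have coefficients in $\cC$.

\begin{defn}
A \emph{$\theta$-datum over $\cC$} is a collection $\sfM=(V,W,B_1,B_2,I,J)$ of finite $\cC$-modules $V,W$ and maps $B_1,B_2\in\End(V)$, $I:W\to V$, $J:V\to W$, such that
\begin{align}
B_1B_2-\bar\lambda B_2B_1+IJ&=0,\label{eqn complex}\\
[B_1,B_1^*]+[B_2,B_2^*]+II^*-J^*J&=0.\label{eqn real}
\end{align}
It is \emph{regular} if $\sum_l(\zeta_l-B_l)(\zeta_l-B_l)^*+II^*$ is invertible on $V\otimes A_\theta$ at each point of $\C^2$. An \emph{isomorphism} of $\theta$-data is a pair of $\cC$-linear unitaries intertwining the four maps.
\end{defn}

The monad of a $\theta$-datum has middle term $K:=V\oplus V\oplus W$ and arrows
$$
\sigma=\begin{pmatrix}\zeta_1-\bar\lambda B_1\\ \bar\lambda\zeta_2-B_2\\ J\end{pmatrix},\qquad
\tau=\begin{pmatrix}B_2-\zeta_2&\zeta_1-B_1&I\end{pmatrix}.
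$$
Equation \eqref{eqn complex} says that $\tau\sigma=0$. To compare with the previous section, we define the \emph{lift} of $\sfM$ by $\cV=V\otimes A_\theta$, $\cW=W\otimes A_\theta$ and
\begin{equation}\label{eqn lift}
\beta_l=B_l\otimes u_l^*,\qquad\imath=I\otimes1,\qquad\jmath=J\otimes u_1^*u_2^* .
\end{equation}
Since $u_2^*u_1^*=\bar\lambda u_1^*u_2^*$, equations \eqref{eqn complex} and \eqref{eqn real} are equivalent to \eqref{eqn adhm} for the lift. Since $z_l-\beta_l=(\zeta_l-B_l)u_l^*$, we have $h=\tau\tau^*$, so the two notions of regularity agree.

\begin{prop}\label{prop theta direct}
If $\sfM$ is regular, then
\begin{equation}\label{eqn projector}
\Pp:=1-\sigma(\sigma^*\sigma)^{-1}\sigma^*-\tau^*(\tau\tau^*)^{-1}\tau
\end{equation}
defines a projection on $K\otimes_\cC\A_\cC$. Its range $\E(\sfM)$, with the connection $\Pp\circ\D$, is a family of instantons on $S^4_\theta$.
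\end{prop}

\proof Let $\Delta$ and $P$ belong to the lift, and put $G:=\diag(u_2^*,u_1^*,1)$. Multiplying out, one finds
$$
G\,\Delta\,\diag(u_2u_1,1)=\begin{pmatrix}\sigma&\tau^*\end{pmatrix}.
$$
Thus $\sigma^*\sigma=(u_2u_1)^*h\,(u_2u_1)$ is invertible and $\Pp=GPG^*$. As $G$ is a constant unitary, smoothness and anti-self-duality follow from Prop.~\ref{prop direct}. The projection $\Pp$ is equivariant because $\sigma$ and $\tau$ are. \endproof

\begin{rem}
Let $(b_1,b_2,i,j)$ be a regular classical ADHM datum, and let $\cC=A_{-\theta}$ have generators $v_1,v_2$. Then $(b_1v_1,\,b_2v_2,\,i,\,jv_1v_2)$ is a $\theta$-datum over $\cC$. It is regular because the unitaries $v_l\otimes u_l^*$ commute. This cancellation of phases between parameters and coordinates is the mechanism behind the families of \cite{bl1}. For a general $\theta$-datum no such cancellation takes place.
\end{rem}

\subsection{Every family arises from ADHM data}

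An action $T$ of $\TT^2$ on a Hilbert $\B$-module will be called \emph{compatible} if it is strongly continuous and satisfies $T_t(vb)=T_t(v)\gamma_t(b)$ and $\la T_tv,T_tw\ra=\gamma_t\la v,w\ra$. The next lemma is an elementary form of Landstad duality \cite{land}. For $m\in\ZZ^2$ we write $t^m=t_1^{m_1}t_2^{m_2}$ and $u^m=u_1^{m_1}u_2^{m_2}$.

\begin{lem}\label{lem descent}
Let $\cV$ be a finite $\B$-module with a compatible action. Its fixed points form a finite $\cC$-module $V$, and multiplication is an equivariant unitary $V\otimes A_\theta\to\cV$. A map $\beta$ between two such modules with $T_t\beta T_t^{-1}=t^m\beta$ has the form $B\otimes u^m$.
\end{lem}

\proof The fixed algebra of $\gamma$ is $\cC$, so $V$ is a Hilbert $\cC$-module and multiplication is isometric. The subspace of weight $m$ in $\cV$ is $Vu^m$, because $u^m$ is a unitary of weight $m$. These subspaces span a dense subspace by Fej\'er's theorem, so multiplication is onto.

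A small perturbation of a frame of $\cV$ still generates $\cV$. Hence $\cV$ is generated by finitely many elements $v_r\in V$. For $v\in V$, averaging an expression $v=\sum v_rb_r$ over $\TT^2$ shows that the $v_r$ generate $V$ over $\cC$. So $V$ is finite. Lastly, $(1\otimes u^m)^*\beta$ commutes with the actions, so it is induced by its restriction to the fixed points. \endproof

\begin{thm}\label{thm main}
Let $\theta\in\RR$ and let $\cC$ be a unital $C^*$-algebra.
\begin{enumerate}
\item[(i)] Every family of instantons on $S^4_\theta$ parameterised by $\cC$ is gauge equivalent to $\E(\sfM)$ for some regular $\theta$-datum $\sfM$ over $\cC$.
\item[(ii)] Every gauge equivalence $\E(\sfM_1)\to\E(\sfM_2)$ is induced by a unique isomorphism $\sfM_1\to\sfM_2$.
\end{enumerate}
\end{thm}

\proof (i) View the family $\E$ as a $\B$-instanton $E$. The torus acts on $E$-valued forms by $T_tc=\gamma_t((t^{-1})^*c)$. This action commutes with $\n$, its fixed sections are the elements of $\E$, and it induces a compatible action on $\cW=E_\infty$. In quaternionic notation,
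$$
t\cdot x=\ell_t\,x\,r_t^{-1},\qquad\ell_t:=\diag(\bar t_2,\bar t_1),\qquad r_t:=\diag(\bar t_1\bar t_2,1).
$$
On spinors we define $(T_t\psi)(x):=\gamma_t\big(\psi(t^{-1}\cdot x)\big)\ell_t^{-1}$. For $s\in\C^2$ we then have
\begin{equation}\label{eqn action}
T_t(\psi\,\D x\,s)=(T_t\psi)\,\D x\,r_ts,\qquad T_t(\psi\,\D x\,x^*s)=(T_t\psi)\,\D x\,x^*\ell_ts .
\end{equation}
The first formula and Lemma~\ref{lem forms} show that $T_t$ preserves the Dirac equation. The second, with \eqref{eqn inversion}, shows that it preserves smoothness of $\psi'$ at $\infty$. We obtain a compatible action on $\cV=\cV_E$; it is strongly continuous because $\gamma$ is and $S^4$ is compact.

By \eqref{eqn action}, the torus acts on $\cK$ by
$$
(\phi,\xi_0,\xi_1)\mapsto\big(T_t\phi,\,(T_t\otimes r_t)\xi_0,\,(T_t\otimes\ell_t)\xi_1\big).
$$
Under the identification $\cK=(\cV\otimes\C^2)\oplus\cW$ this is the action $(T_t\otimes\ell_t)\oplus T_t$. By \eqref{eqn recon}, the map
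$$
\sfa^*=\begin{pmatrix}-\beta_1^*&-\beta_2^*&\jmath^*\\ \beta_2&-\beta_1&\imath\end{pmatrix}
$$
intertwines it with $T_t\otimes r_t$. Comparing entries gives
$$
T_t\beta_lT_t^{-1}=\bar t_l\beta_l,\qquad T_t\imath T_t^{-1}=\imath,\qquad T_t\jmath T_t^{-1}=\bar t_1\bar t_2\,\jmath .
$$
By Lemma~\ref{lem descent}, the datum $\sfm(E)$ has the form \eqref{eqn lift}. It is thus the lift of a regular $\theta$-datum $\sfM$.

By Prop.~\ref{prop inverse}, the map $\Phi G^*$ is a gauge equivalence of $\B$-instantons from the range of $\Pp=GPG^*$ to $E$. Now $G^*=\diag(u_2,u_1,1)$ sends $K\otimes1$ to fixed points of $(T_t\otimes\ell_t)\oplus T_t$, and $\Phi$ sends these to fixed sections. So $\Phi G^*$ is equivariant, and it defines a gauge equivalence $\E(\sfM)\to\E$.

(ii) Let $U$ be a gauge equivalence of families. By Theorem~\ref{thm coeff}, $G^*UG$ is induced by a unique isomorphism $(g,g_\infty)$ of the lifts. The map $g_\infty=U(\infty)$ is $\gamma$-invariant, since $\infty$ is a fixed point. The maps \eqref{eqn lift} are homogeneous, with the same weights for both data, so $(\gamma_t(g),g_\infty)$ is again an isomorphism of the lifts. The gauge equivalence it induces has the same value at $\infty$ as $G^*UG$, and so equals it. By uniqueness $\gamma_t(g)=g$. Hence $g$ and $g_\infty$ come from $\cC$-linear unitaries. These commute with $G$, so they form an isomorphism $\sfM_1\to\sfM_2$ inducing $U$. Its uniqueness follows from that of $(g,g_\infty)$. \endproof

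\subsection{Rank and topological charge}

Let $\cC=\C$. Then $p(\infty)$ is a scalar matrix, and the \emph{rank} of an instanton is the dimension $n$ of $p(\infty)\C^N$. Let $\tr_\theta$ denote the matrix trace followed by the canonical normalised trace of $A_\theta$. We define the \emph{charge} by
$$
k:=\frac1{8\pi^2}\int_{S^4}\tr_\theta(F\wedge F).
$$
It is non-negative, since $F$ is skew-adjoint and anti-self-dual. In the sign convention of \cite{bl1} the topological charge is $-k$.

\begin{prop}\label{prop charge}
The instanton $\E(\sfM)$ has rank $\dim W$ and charge $\dim V$.
\end{prop}

\proof The rank is given by Prop.~\ref{prop direct}. By the Chern--Weil argument ({\em cf}. \cite{sch}), the integral defining $k$ depends only on the underlying bundle of $A_\theta$-modules, is additive, and vanishes for trivial bundles. The maps $\Delta$ and $\Delta y$ trivialise the range of $1-P$ over the two charts. They identify it with $\Sigma\otimes V\otimes A_\theta$, where $\Sigma$ is the rank two vector bundle on $S^4$ with transition function $x$. Since $c_2(\Sigma)=\pm1$ and $k\geq0$, we get $k=\dim V$. \endproof

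\section{Moduli Spaces of Noncommutative Instantons}\label{sect moduli}

Theorem~\ref{thm main} reduces questions about all instantons on $S^4_\theta$ to linear algebra, and we now draw some consequences. A \emph{framing} of an instanton is a unitary $\C^n\to p(\infty)\C^N$. We write $\cM_\theta(n,k)$ for the set of gauge equivalence classes of instantons of rank $n$ and charge $k$, and $\cM^\fr_\theta(n,k)$ for its framed version. These sets carry the usual topology: we give the connections and framings on a fixed module the $C^\infty$ topology, divide by the gauge group, and take the disjoint union over isomorphism classes of modules.

\subsection{The framed moduli space}

Take $V=\C^k$ and $W=\C^n$, and call a subspace of $V$ \emph{invariant} if it is preserved by $B_1$ and $B_2$. As usual, $(B_1,B_2,I,J)$ is \emph{stable} if no proper invariant subspace contains $\im I$, and \emph{costable} if no non-zero invariant subspace lies in $\ker J$.

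\begin{lem}\label{lem stable}
For a $\theta$-datum over $\C$, regularity, stability and costability are equivalent.
\end{lem}

\proof We use the first formula in \eqref{eqn h} for the lift. Suppose that $h(x)$ is not invertible. Then some state of $\M_k(\C)\otimes A_\theta$ vanishes on it. The GNS construction gives a representation $H$ of $A_\theta$ and a non-zero $v\in V\otimes H$ with
$$
(B_l\otimes1)v=(1\otimes z_lu_l)v,\qquad(J\otimes1)v=0 .
$$
View $v$ as a linear map $H^*\to V$. Its image is a non-zero invariant subspace of $\ker J$.

Conversely, let $S$ be such a subspace and let $H$ be any non-zero representation of $A_\theta$. By \eqref{eqn adhm}, $\beta_1$ and $\beta_2$ restrict to commuting operators on $S\otimes H$, where $\jmath$ vanishes. Commuting bounded operators on a non-zero Hilbert space have a joint approximate eigenvalue $x=(z_1,z_2)$, and then $h(x)$ is not invertible.

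So regularity is equivalent to costability. The same argument for the adjoint maps, using the second formula in \eqref{eqn h}, shows that it is equivalent to stability. \endproof

Let $Z$ be the affine variety of solutions of \eqref{eqn complex} alone, and let $Z^\circ$ be the open subset of those which are both stable and costable. The following is the analogue for $S^4_\theta$ of Donaldson's description \cite{don} of the classical moduli space.

\begin{thm}\label{thm moduli}
Let $n,k\geq1$. For every $\theta$, the ADHM construction gives homeomorphisms
$$
\cM^\fr_\theta(n,k)\;\cong\;\{\text{regular $\theta$-data on }\C^k,\C^n\}/\U(k)\;\cong\;Z^\circ/\GL(k,\C).
$$
If $\theta\notin\ZZ$, this is a non-empty, connected, smooth complex variety of dimension $2nk$.
\end{thm}

\proof The first map is a bijection by Theorem~\ref{thm main} and Prop.~\ref{prop charge}. Both sides are quotients of metrisable spaces, so continuity in each direction may be tested on convergent sequences of representatives. For this we take $\cC=C(Y)$, with $Y=\{0\}\cup\{1/m~|~m\geq1\}$.

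A convergent sequence of framed instantons on a fixed module is a family parameterised by $\cC$, so it comes from a $\theta$-datum over $\cC$. The framings trivialise $W$, and $V$ is trivial near $0\in Y$. We thus obtain a convergent sequence of matrices. Conversely, a sequence of regular data with a regular limit is a regular datum over $\cC$. Hence the projections \eqref{eqn projector} converge in $C^\infty$, say $\Pp_m\to\Pp_0$. For large $m$, the partial isometries $\Pp_m\Pp_0(\Pp_0\Pp_m\Pp_0)^{-1/2}$ identify the modules, respect the framings and converge to $\Pp_0$. So the transported connections converge.

Equation \eqref{eqn real} is the vanishing of the moment map for $\U(k)$. By the Kempf--Ness theorem \cite{schw}, its solutions in $Z$ modulo $\U(k)$ form a space homeomorphic to the affine quotient of $Z$, whose points are the closed $\GL(k,\C)$-orbits. Stable points have trivial stabiliser, since the fixed space of a stabilising element is invariant and contains $\im I$. Suppose that a one-parameter subgroup has a limit at a point of $Z^\circ$. The sum of its weight spaces of weight $\geq0$ is invariant and contains $\im I$, while the sum of those of weight $>0$ is invariant and lies in $\ker J$. So the subgroup is trivial, and by the Hilbert--Mumford criterion the orbit is closed. With Lemma~\ref{lem stable}, this gives the second homeomorphism.

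For smoothness and connectedness we replace $\bar\lambda$ by a variable $q\in\C^\times$. Let $X$ be the quotient by $\GL(k,\C)$ of the set of stable solutions $(q,B_1,B_2,I,J)$. It is projective over the corresponding affine quotient \cite{king}. A matrix $N$ which annihilates, under the trace pairing, the image of the derivative of $B_1B_2-qB_2B_1+IJ$ at fixed $q$ satisfies
$$
NB_1=qB_1N,\qquad B_2N=qNB_2,\qquad NI=0 .
$$
Its kernel is invariant and contains $\im I$, so $N=0$. Thus $X\to\C^\times$ is a smooth morphism, with fibres $X_q$ of dimension $2nk$ (the smoothness of these fibres is also shown in \cite{cls}).

Let $\C^\times$ act on $X$ by rescaling all four matrices. This action contracts the affine quotient onto the $q$-axis. By projectivity, every point of $X$ has a limit, and the fixed locus is proper over the $q$-axis. The fixed locus is also smooth over the $q$-axis, because $X$ is and $q$ is invariant. By \cite{bb}, the components of $X_q$ correspond bijectively to the components of its fixed locus with no negative normal weight. By Ehresmann's theorem the number of these does not depend on $q$. Now $X_1$ is the moduli space of framed torsion-free sheaves on the projective plane, which is connected \cite{nak,cb}. So each $X_q$ is irreducible, and the Zariski open subset $Z^\circ/\GL(k,\C)$ of $X_{\bar\lambda}$ is connected if it is non-empty.

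Finally, let $\lambda\neq1$. Let $I$ have first column $(1,\dots,1)^{\mathrm t}$ and all other columns zero, and put
$$
J=I^{\mathrm t},\qquad B_1=\diag(1,2,\dots,k),\qquad(B_2)_{rs}=-\frac1{r-\bar\lambda s}.
$$
This solves \eqref{eqn complex}. It is stable and costable because $(1,\dots,1)^{\mathrm t}$ is a cyclic vector for $B_1=B_1^{\mathrm t}$. \endproof

The space $\cM_\theta(n,k)$ is the quotient of $\cM^\fr_\theta(n,k)$ by $\U(n)$, and the stabiliser of a point is the automorphism group of the instanton. The \emph{irreducible} instantons, those whose only automorphisms are scalars, therefore form a manifold of dimension $4nk-n^2+1$ whenever they exist. For $n=2$ this is the number $8k-3$ of \cite{bl1,blvs}.

\subsection{Instantons of rank one}

On the classical sphere every $\U(1)$ instanton is flat. In contrast, Theorem~\ref{thm moduli} shows that for $\theta\notin\ZZ$ there are $\U(1)$ instantons of every charge $k\geq1$, depending on $4k$ real parameters. For most values of $\theta$ their moduli space is a familiar one.

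\begin{prop}
Suppose that $\lambda^d\neq1$ for $d=1,\dots,k$, as is the case for irrational $\theta$. Then
$$
\cM_\theta(1,k)\cong\{(B_1,B_2)\in\GL(k,\C)^2~|~\rank(B_1B_2-\bar\lambda B_2B_1)=1\}/\GL(k,\C).
$$
\end{prop}

\proof In rank one the framed and unframed spaces coincide. Take a point of $Z^\circ$. For $v\in\ker B_1$ we have $B_1B_2v=-IJv$. If $J$ vanishes on $\ker B_1$, then $\ker B_1$ is invariant, hence zero. Otherwise $\im I\subset\im B_1$, because $n=1$; then \eqref{eqn complex} shows that $\im B_1$ is invariant, hence all of $V$. So $B_1$ is invertible, and likewise $B_2$. Since $I$ and $J$ are non-zero, $IJ$ has rank one.

Conversely, a pair as in the statement determines $(I,J)$ up to the action of the scalars in $\GL(k,\C)$. If stability or costability failed, we would find on a quotient or subspace of dimension $1\leq d\leq k$ two invertible maps with $B_1B_2=\bar\lambda B_2B_1$. Taking determinants would give $\lambda^d=1$. \endproof

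This variety is the complexified phase space of the trigonometric Ruijsenaars--Schneider system of $k$ particles; see \cite{obl}.

\begin{rem}
A module of non-zero charge is not free. For irrational $\theta$, non-free modules of rank one over $C(S^4_\theta)$ were found by Peterka \cite{pet}. Our examples exist for rational $\theta\notin\ZZ$ as well, in disagreement with the description of the rational case in the preprint version of \cite{pet}. The simplest is the $3\times3$ projection \eqref{eqn projector} for $\lambda=-1$, $B_1=B_2=1$ and $I=-J=\sqrt2$. Here $\tau\sigma=0$, $\sigma^*\sigma\geq2$ and $\tau\tau^*\geq2$ can be checked by hand.
\end{rem}

\subsection{Instantons of charge one}

We finish with the case $k=1$, for which the classical moduli space in rank $n\geq2$ is the half-space $\C^2\times(0,\infty)$ of centres and scales.

\begin{prop}
For $n\geq2$ and every $\theta$ there is a homeomorphism
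$$
\cM_\theta(n,1)\cong\{(B_1,B_2,s)\in\C^2\times(0,\infty)~|~2|\sin\pi\theta|\,|B_1B_2|\leq s^2\}.
$$
The subset where equality holds is a copy of $\cM_\theta(1,1)$. It consists of the direct sums of a rank one instanton and a trivial connection.
\end{prop}

\proof Here $B_1,B_2$ are complex numbers and $I^*,J$ are vectors in $\C^n$. The equations read
$$
IJ=(\bar\lambda-1)B_1B_2,\qquad II^*=J^*J=:s^2,
$$
and by Lemma~\ref{lem stable} regularity means that $s>0$. A pair of vectors is determined up to $\U(n)$ by its Gram matrix. For $n\geq2$ the only constraint on this matrix is $|IJ|\leq s^2$, and $|\bar\lambda-1|=2|\sin\pi\theta|$. The map sending a datum to $(B_1,B_2,s)$ is continuous and proper, so it induces a homeomorphism. Equality holds exactly when $I^*$ and $J$ span a line. In that case the datum is the sum of one with $n=1$ and one with $V=0$. \endproof

\begin{rem}
For $\theta\notin\ZZ$ the space $\cM_\theta(2,1)$ is thus a five-manifold with boundary $(\C^\times)^2$, and its interior is the set of irreducible instantons. This agrees with the five infinitesimal deformations of the basic instanton found in \cite{lvs2}. It also shows that the smoothness of the rank two moduli spaces asserted in \cite{blvs} has to be understood as a statement about irreducible connections. In geometric terms, an instanton with centre $(B_1,B_2)$, where $B_1B_2\neq0$, cannot be shrunk below the scale $(2|\sin\pi\theta|\,|B_1B_2|)^{1/2}$, and at that scale it becomes abelian.
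\end{rem}

\end{document}
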